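\documentclass{jetpl}
\twocolumn
\usepackage{amsmath,amssymb}
\lat

\title{Next-to-Leading Chiral Logarithms and Quark Mass Corrections for Pion Form Factors to Arbitrary Number of Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\rtitle{Next-to-Leading Chiral Logarithms and Quark Mass Corrections}
\sodtitle{Next-to-Leading Chiral Logarithms and Quark Mass Corrections}

\abstract{We obtain the leading and next-to-leading chiral logarithms of the scalar and vector pion form factors at every loop order, including the terms linear in the quark mass. The same is done for the $\pi\pi$ amplitude. In the massive 4D $O(N+1)/O(N)$ $\sigma$-model all these terms follow from closed recursion relations, with rational kernels, for the $\pi\pi$ partial waves alone. We tabulate the first coefficients, compare them with the known fixed-order results, and sum the leading logarithms at large $N$.}

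\begin{document}
\maketitle

Kivel, Polyakov and Vladimirov showed that the leading logarithms (LLs) of a massless effective theory obey recursion relations. They derived them for the $\pi\pi$ amplitude \cite{KPV1} and for the pion form factors \cite{KPV2}. The LLs can also be obtained from unitarity, analyticity and crossing \cite{BF,KoPV,AGVW}. Recently Ariston et al.\ \cite{AGMMS} found the next-to-leading logarithms (NLLs) of the four-pion amplitude to all orders. All these results hold for massless pions.

Here we consider the 4D $O(N+1)/O(N)$ $\sigma$-model with a mass term,
\begin{equation}\label{L2}
{\cal L}_2=\tfrac12\left[(\partial\sigma)^2+(\partial\pi^a)^2\right]+Fm^2\sigma ,
\end{equation}
where $\sigma^2+\pi^a\pi^a=F^2$. It is supplemented by all higher-order terms allowed by $O(N+1)$, with $m^2$ treated as a component of a vector spurion. For $N=3$ this is two-flavour chiral perturbation theory \cite{GL}, and $m^2$ is proportional to the quark mass. We use units $4\pi F=1$. The symbol $O(m^4)$ includes powers of $\ln m$. In particular, the squared pion mass is $m^2+O(m^4)$.

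We write the $\pi\pi$ amplitude as $16\pi^2{\cal A}$, with
\[
{\cal A}=\delta^{ab}\delta^{cd}A_s+\delta^{ac}\delta^{bd}A_t+\delta^{ad}\delta^{bc}A_u
\]
and $A_s=s-m^2$ at tree level. The isospin amplitudes $A^0=NA_s+A_t+A_u$ and $A^{1,2}=A_t\mp A_u$ have the expansion
\begin{equation}\label{pw}
A^I=2\sum_l(2l+1)\,\tau^I_l(s)\,P_l(1-2y),
\end{equation}
where $t=-(s-4m^2)y$ and $l+I$ is even. Two-pion unitarity reads ${\rm Im}\,\tau=\pi\rho|\tau|^2$, with $\rho=\sqrt{1-4m^2/s}$.

The form factors are defined as in Ref.~\cite{KPV2}:
\begin{align*}
\langle0|J|\pi^a\pi^b\rangle&=2B\,\delta^{ab}F_S(s),\\
\langle0|J_\mu^{[ab]}|\pi^c\pi^d\rangle&=i(p_2-p_1)_\mu\\
&\quad\times(\delta^{ac}\delta^{bd}-\delta^{bc}\delta^{ad})F_V(s).
\end{align*}
Here $J=2BF(F-\sigma)+\dots$ is the scalar density and $J_\mu^{[ab]}$ is the $O(N)$ current. Both form factors equal 1 at tree level. We do not divide $F_S$ by $F_S(0)$.

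At relative chiral order $p^{2n}$, each of these quantities is a polynomial of degree $n$ in $\ln\mu^2$, where $\mu$ is the scale at which the couplings are given. By LL and NLL we mean the terms $\ln^n\mu^2$ and $\ln^{n-1}\mu^2$, at fixed momenta and mass. We shall show that for $m^2\ll|s|$, up to $O(m^4)$, these terms are
\begin{align}\label{exp}
F_{S,V}(s)&=\Big[1+\kappa\,m^2\ln\frac{-s}{m^2}\Big]\\
&\quad\times\sum_{n\ge0}s^n\left(f_nL^n+h_nL^{n-1}\right),\nonumber
\end{align}
where
\[
L=\ln\Big(-\frac{\mu^2}{s}\Big),\qquad \kappa_S=\frac N2,\qquad \kappa_V=1 ,
\]
and we shall determine $f_n$ and $h_n$ for all $n$. These coefficients, like all coefficients below, are linear in $\xi=m^2/s$. We write $f_n=f_n^{(0)}+\xi f_n^{(1)}$ and always drop $\xi^2$, so that $\rho=1-2\xi$.

The numbers $f_n^{(0)}$ are the result of Ref.~\cite{KPV2}. For $m\ne0$ tadpoles no longer vanish, and vertices with more and more pions enter at each order. Bijnens, Carloni, Kampf and Lanz \cite{BC,BKL1,BKL2} generated these vertices by computer algebra and obtained the LLs of the form factors, with their full mass dependence, through five loops. The $h_n$ with $n\le2$ are contained in the two-loop form factors of Ref.~\cite{BCT}. To our knowledge, no all-order recursion at finite $N$ has been given for $f_n^{(1)}$, for $h_n$, or for the mass corrections to the $\pi\pi$ amplitude.

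Our method has three steps. First, chiral symmetry removes the multi-pion vertices from the problem at order $m^2$. Second, the renormalization group reduces the LLs and NLLs to graphs with at most two loops. Third, unitarity fixes the logarithms of those graphs.

For the first step, take all graphs with at most two loops and with vertices from the complete Lagrangian, renormalized at an auxiliary scale $\nu$. Put $\ell_x=\ln(-\nu^2/x)$ for $x=s,t,u$, and $\ell_m=\ln(\nu^2/m^2)$. We claim that, up to $O(m^4)$ and three-loop terms,
\begin{align}
{\cal A}&=V+\sum_{x=s,t,u}\left(\ell_xW_x+\ell_x^2Z_x\right),\label{A2}\\
F_{S,V}&=(1+\kappa m^2\ell_m)\,G\,(1+\ell_s\gamma+\ell_s^2\zeta).\label{F2}
\end{align}
At each chiral order $V,W_x,Z_x,G,\gamma,\zeta$ are polynomials in the Mandelstam variables and $m^2$. The terms $W_x,\gamma$ start at one loop, and $Z_x,\zeta$ at two loops. Thus $\ln m^2$ is absent from the amplitude and factorizes in the form factors. Such factorization is the idea of hard-pion chiral perturbation theory \cite{FS,BJ}, and it was studied dispersively in Ref.~\cite{CPRST}. We need it for vertices of arbitrary order, including the polynomial terms, so we derive it.

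We use dimensional regularization and the expansion by regions \cite{BS}. Higher-derivative terms bilinear in $\pi$ are removed by field redefinitions. Every vertex has an even number of pion legs, and every vertex without a source contains at least two derivatives or a factor $m^2$. There are then three types of graphs.

(a) Products of one-loop tadpoles and bubbles. Each factor is the sum of a hard part, which is the Taylor expansion of the integrand in $m^2$, and of parts where one line has momentum $k\sim m$. Each soft loop costs at least $m^2$.

(b) On-shell sunsets, in which three lines run from a four-pion vertex with one external pion to a common vertex. The only scale of the integral is $m$. The two loops and three propagators give $m^2$, and the four-pion vertex gives at least another $m^2$. These graphs are $O(m^4)$.

(c) Triangles with one doubled side. Lines 1 and 2 start at the source, or at a vertex with two external pions. They end at two four-pion vertices, each with one external pion, which are joined by lines 3 and 4. In the $s$-channel the Symanzik polynomials are
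\begin{align*}
{\cal U}&=(x_1+x_2)(x_3+x_4)+x_3x_4,\\
{\cal F}&=-s\,x_1x_2(x_3+x_4)\\
&\quad+m^2\Big[{\cal U}\sum_i x_i-(x_1+x_2)x_3x_4\Big].
\end{align*}
For $s<0$ all their coefficients are positive, so the regions are the lower facets of the Newton polytope of ${\cal U}+{\cal F}$ \cite{PS}. Let $x_i\sim m^{-2a_i}$. Apart from the hard region $a=0$, a facet must contain a monomial with $m^2$, which requires $\max a_i=1$. Going through the orderings of the $a_i$, one finds that the dominant monomials fix all four exponents only for
\[
a=(0,0,1,0),\ (0,0,0,1),\ (1,0,1,1),\ (0,1,1,1).
\]
In the first two regions one line is soft and the rest is hard. In the last two, three lines are collinear to the external pion at their common vertex. That vertex is a Lorentz scalar of order $m^2$, so these regions are $O(m^4)$, as in (b). The result is continued analytically to $s>0$.

Through order $m^2$, therefore, only the hard parts and the regions with exactly one soft line survive. In the latter we may sum over all lines, since the additional terms are scaleless. The soft line gives
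\[
\Delta=\int\frac{d^Dk}{(2\pi)^D}\frac{i}{k^2-m^2}=-F^2m^2(\ell_m+{\rm const}),
\]
where the constant contains the pole. Its two ends are attached to a massless graph at zero momentum, because odd powers of $k$ integrate to zero and higher even powers give $O(m^4)$.

Zero-momentum legs are generated by a constant shift $\pi^a\to\pi^a+\phi^a$. Hence the soft regions of a matrix element $X$, including its external-leg factors, add up to
\begin{equation}\label{soft}
\frac{\Delta}{2}\sum_a\frac{\partial^2X_0(\phi)}{\partial\phi^a\partial\phi^a}\bigg|_{\phi=0}.
\end{equation}
Here $X_0(\phi)$ is the matrix element of the massless theory in the shifted vacuum, with normalized pion states. This vacuum is obtained from the original one by a rotation $R\in SO(N+1)$ in the plane of $\sigma$ and $\phi$. To second order,
\[
R^{00}=1-\frac{\phi^2}{2F^2},\qquad R^{ab}=\delta^{ab}-\frac{\phi^a\phi^b}{2F^2}.
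\]

The massless scattering amplitude is invariant under $R$, so (\ref{soft}) vanishes for ${\cal A}$. The operators $J$ and $J^{[ab]}_\mu$ are components of an $O(N+1)$ vector and of an antisymmetric tensor, up to a constant in $J$. Their partners that are odd in $\pi$ have no two-pion matrix element. So the massless $F_S$ is multiplied by $R^{00}$, and the massless vector matrix element by one factor $R^{ab}$ for each index. Equation (\ref{soft}) then gives $-N\Delta/2F^2$ and $-\Delta/F^2$ times the massless form factors. These are the terms $\kappa m^2\ell_m$ in (\ref{F2}).

It remains to examine the hard parts. Their denominators depend on a single variable, say $s$, so they give powers of $s$ and $\ell_s$ times polynomials in $t-u$. No negative power of $s$ occurs through order $m^2$. Indeed, $p_1-p_2$ enters only through the vertex that carries $p_1$ and $p_2$. If this vertex is of order $p^{2d}$, the degree in $t-u$ is at most $d$, while the loop graph is at least of order $p^{2d+2}$. For a form factor there is no $t-u$, and a loop graph is at least of order $p^2$.

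Finally, the two-loop discontinuity is a product of tree and one-loop quantities, so it is at most linear in $\ln\nu^2$. Hence no power above $\ell_s^2$ appears. This establishes (\ref{A2}) and (\ref{F2}).

For the second step, express the couplings at the scale $\nu$ through those at $\mu$. The parameters $F$ and $m$ do not run. A coupling of ${\cal L}_{2n+2}$ is a polynomial of degree at most $n$ in $\Lambda=\ln(\mu^2/\nu^2)$ \cite{W,BuC}. We say that a term of relative order $p^{2n}$ proportional to $\Lambda^j$ has {\it depth} $n-j$. The LLs and NLLs are the terms of depth 0 and 1. A graph with $k$ loops has depth at least $k$, and $\partial_\Lambda$ raises the depth by one.

Physical quantities do not depend on $\nu$. Graphs with three or more loops contribute to this condition only from depth 3 on. We may therefore apply it to (\ref{A2}) and (\ref{F2}), using $\partial_\Lambda\ell_x=\partial_\Lambda\ell_m=-1$. The logarithms $\ell_x$ are independent over the polynomials, so the terms without them vanish separately:
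\begin{equation}\label{RG}
\partial_\Lambda V=W_s+W_t+W_u,\qquad \partial_\Lambda\ln G=\gamma+\kappa m^2 .
\end{equation}
These equations hold at depths 1 and 2, which is what is needed to find $V$ and $G$ at depths 0 and 1.

For the third step, let $v$ and $w$ be the partial waves (\ref{pw}) of $V$ and $W_s$. The polynomials $W_t$ and $W_u$ are the crossed images of $W_s$. The partial waves of their sum are
\begin{align}\label{K}
(Kw)^I_l(s)&=2\sum_{J,j}C^{IJ}(2j+1)\int_0^1\!dy\,P_l(1-2y)\nonumber\\
&\quad\times P_j\Big(1+\frac{2s}{t-4m^2}\Big)\,w^J_j(t),
\end{align}
with the $O(N)$ crossing matrix
\[
C=\begin{pmatrix}
\frac1N&\frac{N-1}{2}&\frac{(N-1)(N+2)}{2N}\\[2pt]
\frac1N&\frac12&-\frac{N+2}{2N}\\[2pt]
\frac1N&-\frac12&\frac{N-2}{2N}
\end{pmatrix}.
\]
Let $K'$ be the same operator with an extra factor $\ln(-s/t)$ under the integral.

Now take $s>0$ and $\nu^2=s$, so that $\ell_s=i\pi$. By (\ref{A2}), ${\rm Im}\,\tau=\pi w$ through two loops, and ${\rm Re}\,\tau=v+K'w$ through one loop.

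In the last statement the expansion in $m^2$ was made before the angular integration, although it fails at $|t|\lesssim m^2$. This is allowed. By the degree count above, a $t$-channel bubble is multiplied by at least one power of $t$ or $m^2$. The remainder of its expansion is thus bounded by $m^4/(|t|+m^2)$ times logarithms, and it integrates to $O(m^4)$. The same holds in the $u$-channel.

Through two loops there are only two-pion cuts. Their sum is $\pi\rho({\rm Re}\,\tau)^2$ for the partial wave and $\pi\rho\,{\rm Re}\,\tau\,{\rm Re}\,F$ for the form factor. Omitting terms of three-loop order, which have depth at least 3, we get
\begin{equation}\label{unit}
w=\rho\,v\,(v+2K'w),\qquad \gamma=\rho\,(v+K'w).
\end{equation}
In the first equation the product is taken in each partial wave separately. In the second, $(I,l)=(0,0)$ for $F_S$ and $(1,1)$ for $F_V$.

Equations (\ref{RG}) and (\ref{unit}) form a closed system. To solve it we expand
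\[
v=\sum_{n\ge0}s^{n+1}\left(\omega_n\Lambda^n+\chi_n\Lambda^{n-1}\right),\qquad\chi_0=0 .
\]
The coefficients carry the indices $(I,l)$, with $l\le n+1$. On a term $s^{n+1}(X+\xi Y)$ the operator (\ref{K}) acts as
\begin{align}\label{Kn}
&[K_n(X+\xi Y)]^I_l=2\sum_{J,j}C^{IJ}(2j+1)\int_0^1\!dy\,P_l(1-2y)\nonumber\\
&\qquad\times\left[(g_{n+1,j}+4\xi\,\tilde g_{n+1,j})X^J_j+\xi\,g_{n,j}Y^J_j\right],
\end{align}
where
\begin{align*}
g_{d,j}(y)&=(-y)^dP_j(1-2/y),\\
\tilde g_{d,j}(y)&=(1-y)\,\partial_yg_{d,j}-d\,g_{d,j}/y .
\end{align*}
This follows from $t/s=-y(1-4\xi)$ and $(t-4m^2)/s=-y-4\xi(1-y)$. The operator $K_n'$ has the extra factor $4\xi-\ln y$. Only $j\le(n+1)/2$ with $n\ge1$ occurs. So $g$ and $\tilde g$ are polynomials, and all the integrals are rational numbers.

Comparing powers of $s$ and $\Lambda$ in $\partial_\Lambda v=(1+K)w$, we arrive at the recursion relations
\begin{align}
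u_n&=\rho\sum_{k=0}^{n-1}\omega_k\,\omega_{n-1-k},\nonumber\\
n\,\omega_n&=(1+K_n)\,u_n,\label{recLL}\\
z_n&=\chi_n+K_n'u_n,\nonumber\\
(n-1)\,\chi_n&=2(1+K_n)\Big[\rho\sum_{k=1}^{n-1}z_k\,\omega_{n-1-k}\Big].\label{recNLL}
\end{align}
They give the LLs and NLLs of the amplitude through ${\cal A}=V+\sum_x\ell_xW_x$. At $\xi=0$, Eq.~(\ref{recLL}) is the recursion of Refs.~\cite{KPV1,KoPV}, and Eq.~(\ref{recNLL}) generates the logarithms treated in Ref.~\cite{AGMMS}.

For the form factors we integrate the second of Eqs.~(\ref{RG}), with $G=1+bs+b'm^2+\dots$ at $\Lambda=0$. Choosing $\nu^2=-s$ in (\ref{F2}), and continuing from $s<0$, we obtain our main result:
\begin{align}\label{main}
F_{S,V}&=\Big[1+\kappa m^2\ln\frac{\mu^2}{m^2}\Big](1+bs+b'm^2)\\
&\times\exp\Big[\rho\sum_{n\ge1}\frac{(sL)^n}{n}\,(\omega_{n-1}+s\,z_n)\Big].\nonumber
\end{align}
It contains all LLs and NLLs up to $O(m^4)$. It has the form (\ref{exp}), with $f_0=1$, $h_0=0$ and
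\begin{align}
n f_n&=\kappa\xi f_{n-1}+\rho\sum_{k=0}^{n-1}\omega_k\,f_{n-1-k},\label{recf}\\
h_n&=(b+\xi b')f_{n-1}+\rho\sum_{k=1}^{n-1}\frac{z_k}{k}\,f_{n-1-k}.\label{rech}
\end{align}

The initial data come from tree level and one loop. For $(I,l)=(0,0),(1,1),(2,0)$ the tree amplitude gives
\[
\omega_0=\Big(\frac{N-1}2-\frac{N-2}2\xi,\ \ \frac16-\frac23\xi,\ \ -\frac12+\xi\Big).
\]
The coefficients $\chi_1$ are the partial waves of the $O(p^4)$ polynomial in $A_s$ at $\nu=\mu$,
\[
c_1s^2+c_2(t-u)^2+c_3\,m^2s .
\]
For any $N$ one may regard $c_i,b,b'$ as the one-loop low-energy constants. For $N=3$ we read them off from Ref.~\cite{GL}, using $16\pi^2\bar J(s)=2+2\xi+\rho\ln(-m^2/s)$. In terms of the mass-independent constants $\hat l_i=\bar l_i+\ln(m^2/\mu^2)$,
\begin{align*}
c_1&=\tfrac5{12}+\tfrac13\hat l_1+\tfrac16\hat l_2, & c_2&=\tfrac7{36}+\tfrac16\hat l_2,\\
c_3&=\tfrac19-\tfrac43\hat l_1,&&\\
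b_S&=1+\hat l_4, & b_S'&=\tfrac32-\hat l_3,\\
b_V&=\tfrac5{18}+\tfrac16\hat l_6, & b_V'&=-1 .
\end{align*}

As an example, the first iteration for $N=3$ gives, in the same three waves,
\begin{align*}
u_1&=\left(1-3\xi,\ \ \tfrac1{36}-\tfrac5{18}\xi,\ \ \tfrac14-\tfrac32\xi\right),\\
\omega_1&=\left(\tfrac{25}{18}-\tfrac{40}{9}\xi,\ \ 0,\ \ \tfrac59-\tfrac{16}9\xi\right).
\end{align*}
Table~1 lists the LLs through six loops. Table~2, together with Eq.~(\ref{rech}), gives the NLLs through four loops.

The LLs can be compared with the diagrammatic calculation of $F_V$ in Eq.~(20) of Ref.~\cite{BKL1}. That result is written in terms of $F_\pi=F[1+\frac12(N-1)m^2\ln(\mu^2/m^2)+\dots]$. Its coefficient of $\tilde t^{\,n-1}L_{\cal M}^n$ must therefore equal
\[
f_n^{(1)}+(n-1)(N-1)f_{n-1}^{(0)} .
\]
For general $N$, Eq.~(\ref{recf}) gives $f_2^{V(1)}=(N-3)/4$ and $f_3^{V(1)}=-(504N^2-1181N+2207)/6480$. The combination above is then
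\[
\frac{5N-11}{12},\qquad -\frac{1044N^2-3521N+4007}{6480}
\]
at two and three loops. At four and five loops, for $N=3$, Table~1 gives $17357/38880$ and $-2022649/5103000$. All four values agree with Ref.~\cite{BKL1}.

Our $f_n^{S(0)}$ coincide with those of Ref.~\cite{KPV2}. Our $f_n^{V(0)}$ agree with Ref.~\cite{BKL1}, where a sign error in the vector result of Ref.~\cite{KPV2} was pointed out.

The two-loop NLLs for $N=3$ are
\begin{align*}
h_2^S&=\tfrac{29}{12}+\tfrac{11}{18}\hat l_1+\tfrac79\hat l_2+\hat l_4\\
&\quad-\xi\left(\tfrac{29}6+\tfrac{31}9\hat l_1+\tfrac{34}9\hat l_2+\hat l_3+\hat l_4\right),\\
h_2^V&=\tfrac7{108}+\tfrac1{18}(\hat l_2-\hat l_1)+\tfrac1{36}\hat l_6\\
&\quad-\xi\left(\tfrac{25}{36}+\tfrac13(\hat l_2-\hat l_1)\right).
\end{align*}
They agree with the expansion of the form factors of Ref.~\cite{BCT} for $m^2\ll|s|$.

In the large $N$ limit the LLs can be summed. Only the singlet $S$-wave survives in $w$, and the first flavour component of $V$ obeys $\partial_\Lambda V=\frac N2\rho V^2$. Through order $m^2$ this gives
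\begin{align*}
V(s)&=\frac{s-m^2}{1-\frac N2(s-3m^2)\Lambda},\\
F_S&=\frac{1+\frac N2m^2\ln(\mu^2/m^2)}{1-\frac N2(s-3m^2)L}.
\end{align*}
The $P$-wave is $\int_0^1dy\,(1-2y)V(t)$. For $n\ge2$ it yields
\begin{align*}
f_n^V&=\Big(-\frac N2\Big)^{n-1}\Big[\frac1{(n+1)(n+2)}\\
&\quad+\xi\Big(\frac2{n^2}-\frac7n+\frac{12}{n+1}-\frac6{n+2}\Big)\Big].
\end{align*}
This reproduces the highest powers of $N$ in the corresponding terms of Ref.~\cite{BKL1} through five loops. With $\varepsilon=NsL/2$, the sum is
\begin{align*}
F_V&=1+m^2\ln\frac{\mu^2}{m^2}+\frac2N\Big[\frac12+\frac1\varepsilon-\frac{1+\varepsilon}{\varepsilon^2}\ln(1+\varepsilon)\Big]\\
&\quad+\frac{2\xi}N\Big[9+\frac6\varepsilon-2\,{\rm Li}_2(-\varepsilon)\\
&\qquad\qquad-\Big(7+\frac{12}\varepsilon+\frac6{\varepsilon^2}\Big)\ln(1+\varepsilon)\Big].
\end{align*}

We turn to the analytical properties and the limits of Eq.~(\ref{main}). For $s>0$ the imaginary part of its exponent is $\pi\rho(v+K'w)$, which is the $\pi\pi$ phase shift to NLL accuracy. The Omn\`es form \cite{Omnes} found for the massless LLs in Ref.~\cite{KPV2} thus persists. The first bracket in (\ref{main}) supplies the chiral logarithm of the normalization, which the phase cannot determine.

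Ref.~\cite{CPRST} reports a violation of hard-pion factorization by the four-pion cuts of three-loop graphs. Such graphs have depth at least 3. They do not affect the two highest powers of $\ln\mu^2$, and we make no claim about them. They would have to be examined if $\ln(-s/m^2)$ were counted as a large logarithm on the same footing as $L$.

Our closure argument stops at order $m^4$, where a tadpole probes six-pion couplings that the rotation $R$ does not fix. It also stops at the third highest power of $\ln\mu^2$, where four-pion cuts enter the equations for $V$ and $G$.

In summary, we have extended the all-loop calculation of pion form factors in two directions: from leading to next-to-leading logarithms, and from the chiral limit to first order in the quark mass. The result is Eq.~(\ref{main}). Its coefficients, and those of the $\pi\pi$ amplitude, follow for any $N$ from the recursion relations (\ref{recLL}) and (\ref{recNLL}), with tree-level and one-loop input only.

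\onecolumn
\noindent
Table 1: LL coefficients $f_n=f_n^{(0)}+\xi f_n^{(1)}$ for $N=3$
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c||c|c||c|c|}
\hline
n&f_n^{S(0)}&f_n^{S(1)}&f_n^{V(0)}&f_n^{V(1)}\\\hline
1&1&-1&\frac16&0\\\hline
2&\frac{43}{36}&-\frac{83}{18}&\frac1{72}&0\\\hline
3&\frac{143}{108}&-\frac{1331}{162}&\frac{91}{1296}&-\frac{40}{81}\\\hline
4&\frac{15283}{9720}&-\frac{88351}{6480}&\frac1{51840}&\frac{977}{38880}\\\hline
5&\frac{2578307}{1458000}&-\frac{28545073}{1458000}&\frac{6494197}{163296000}&-\frac{4046873}{10206000}\\\hline
6&\frac{888770227}{428652000}&-\frac{359554270109}{12859560000}&-\frac{7046597}{1646023680}&\frac{2514792137}{51438240000}\\\hline
\end{array}
\]

\noindent
Table 2: NLL coefficients $\rho z_n=\alpha_0+\alpha_1\hat l_1+\alpha_2\hat l_2$ for $N=3$. Row $n$ first contributes at $n+1$ loops.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c||c|c|c|}
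\hline
&n&\alpha_0&\alpha_1&\alpha_2\\\hline
F_S&1&\frac{17}{12}-\frac{16}3\xi&\frac{11}{18}-\frac{31}9\xi&\frac79-\frac{34}9\xi\\
&2&\frac{3845}{1296}-\frac{11305}{648}\xi&\frac{115}{108}-\frac{250}{27}\xi&\frac{185}{108}-\frac{605}{54}\xi\\
&3&\frac{818833}{129600}-\frac{9897601}{194400}\xi&\frac{2719}{1200}-\frac{127229}{5400}\xi&\frac{112957}{32400}-\frac{169981}{5400}\xi\\\hline
F_V&1&\frac1{54}-\frac{19}{36}\xi&-\frac1{18}+\frac13\xi&\frac1{18}-\frac13\xi\\
&2&\frac{737}{1440}-\frac{20701}{6480}\xi&\frac{17}{120}-\frac{491}{540}\xi&\frac{11}{40}-\frac{1109}{540}\xi\\
&3&-\frac{86963}{777600}+\frac{301477}{777600}\xi&-\frac{43}{480}+\frac{823}{1440}\xi&-\frac{641}{12960}+\frac{9301}{12960}\xi\\\hline
\end{array}
\]

\end{document}
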